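# Sharp uniform regularity of ε-geodesics: the Guan–Phong estimate in all dimensions and its Lyapunov threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Phong proved estimates of all orders, uniform in ε, for a degenerating Monge–Ampère equation in 1+1 dimensions. We extend them to all dimensions and characterize when they hold on a compact Kähler manifold. Suppose the endpoints are joined by a smooth geodesic, and let Λ be the top Lyapunov exponent of the associated Hamiltonian flow. Then the ε-geodesics converge in $C^r$ for $r<2+\pi/\Lambda$. For a generic right-hand side they are unbounded in $C^r$ for $r>2+\pi/\Lambda$. The possible values of Λ are exactly $[0,\pi/2)$, so convergence in $C^4$ always holds, and the exponent 4 is optimal. We also answer the maximum rank question of Guan and Phong for the real Monge–Ampère equation.

## 1. Introduction

### Known results

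Guan and Phong [GP1] study the following problem on $(\mathbb R/\mathbb Z)^n\times[0,1]$:
$$\det(D^2_{x,t}u+I_x)=\varepsilon,\qquad D^2_{x,t}u+I_x\ge0,\qquad u(\cdot,i)=u^i\quad(i=0,1).\tag{1}$$
The data are smooth and satisfy $I+D^2u^i\ge\lambda I>0$. Their Theorem 2 bounds all derivatives of $u$ independently of ε when $n=1$. Its proof uses the linearity of the partial Legendre transform of (1) in that dimension.

In [GP2] they ask whether $I+D_x^2u$ has a positive lower bound uniform in ε. They prove $I+D_x^2u\ge\lambda I$ for $n\le2$, and ask whether this restriction on $n$ can be lifted.

Problem (1) is a special case of the ε-geodesic equation. Let $(X,J,\omega)$ be a compact connected Kähler manifold of complex dimension $n$. Put $M=X\times[0,1]$ and $\omega_\psi=\omega+i\partial\bar\partial\psi$. Given Kähler potentials $\varphi_0,\varphi_1$ and a positive $F\in C^\infty(M)$, consider
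$$\big(\ddot\psi-\tfrac12|\nabla\dot\psi|^2_{\omega_\psi}\big)\,\omega_\psi^n=\varepsilon F\omega^n,\qquad \omega_{\psi(\cdot,t)}>0,\qquad\psi(\cdot,i)=\varphi_i.\tag{2}$$
For $0<\varepsilon\le1$ there is a unique smooth solution $\varphi^\varepsilon$ [Gb, C, B]. For $\varepsilon\ge\varepsilon_0>0$, the same theory bounds each $C^k$ norm in terms of $\varepsilon_0$, positive lower bounds for $F$ and $\omega_{\varphi_i}$, and finitely many derivatives of the data. So only small ε matters below.

The best general estimate uniform in ε is the $C^{1,1}$ bound of Chu–Tosatti–Weinkove [CTW]. For general endpoints the limit need not be $C^2$ [LV, DL], and its Kähler form can degenerate [XY]. For $C^2$-small endpoints and $F=1$, Hu [H2] proved a uniform lower bound for $\omega_{\varphi^\varepsilon}$. Further results concern the limit equation itself:

- smoothness for torus-invariant data [Gd];
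- $C^4$ regularity for nearby endpoints [CFH], together with an obstruction to smoothness [H1];
- preservation of convexity on complex affine manifolds [H3].

Apart from [GP1, Theorem 2], I know of no estimate for (1) or (2) beyond second order that is uniform in ε.

### New results

A *smooth geodesic* is a solution $\varphi\in C^\infty(M)$ of (2) with $\varepsilon=0$. In particular $\omega_t:=\omega_{\varphi(\cdot,t)}>0$. Let $\Phi_s$ be the flow of the Hamiltonian vector field ξ defined by $\iota_\xi\omega_0=\frac12d\dot\varphi_0$, and set
$$\Lambda=\lim_{|s|\to\infty}\frac1{|s|}\log\sup_X\|d\Phi_s\|,\qquad \beta=\frac\pi\Lambda\in(0,\infty].$$
The limits at $\pm\infty$ exist by subadditivity, and they agree because $\Phi_s$ is symplectic. For non-integer $r$, $C^r$ denotes the Hölder space.

**Theorem 1.** *Let φ be a smooth geodesic from $\varphi_0$ to $\varphi_1$.*

*(a) One has $\beta>2$. For every $n$, each value in $(2,\infty]$ is attained by a smooth geodesic on $(\mathbb{CP}^1)^n$.*

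*(b) For every $F$, every $\gamma<\beta$ and every $r\ge0$, there is $C$ such that*
$$\|\varphi^\varepsilon-\varphi\|_{C^r(M)}\le C\varepsilon\big(1+\varepsilon^{(\gamma-r)/2}\big)\qquad(0<\varepsilon\le1).$$

*(c) If $\beta<\infty$, there is a nonzero continuous linear functional $\ell$ on $C^\infty(M)$ such that, whenever $\ell(F)\ne0$,*
$$\lim_{\varepsilon\to0}\frac{\log\|\varphi^\varepsilon-\varphi\|_{C^r(M)}}{\log\varepsilon}=\min\Big\{1,\frac{2+\beta-r}2\Big\}\qquad\text{for all }r\ge0.$$
*If $n=1$, then $\ell$ can be chosen nonzero on the functions independent of $t$.*

Thus $\varphi^\varepsilon\to\varphi$ in $C^{4,\alpha}$ for some $\alpha>0$, and in particular the curvature tensors converge. No single α works for all smooth geodesics, even with $F\equiv1$ (see the end of §5). Boundedness at the exact order $r=2+\beta$ is not decided here.

**Theorem 2.** *For Kähler potentials $\varphi_0,\varphi_1$ the following are equivalent.*

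1. *For every $F$, the family $(\varphi^\varepsilon)_{0<\varepsilon\le1}$ is bounded in $C^\infty(M)$, and $\omega_{\varphi^\varepsilon}\ge c\,\omega$ with $c>0$ independent of ε.*
2. *The endpoints are joined by a smooth geodesic φ with $\Lambda=0$.*

*In that case there are $w_j\in C^\infty(M)$ such that, for all $m$ and $r$,*
$$\Big\|\varphi^\varepsilon-\varphi-\sum_{j=1}^m\varepsilon^jw_j\Big\|_{C^r(M)}\le C_{m,r}\,\varepsilon^{m+1}.\tag{3}$$
*Both conditions hold for all torus-invariant endpoints on a compact toric Kähler manifold.*

**Theorem 3.** *Let $u^\varepsilon$ solve (1), with $n\ge1$ arbitrary and $0<\varepsilon\le1$.*

*(a) For every $k$,*
$$\|u^\varepsilon\|_{C^k}\le C_k,\qquad I+D_x^2u^\varepsilon\ge\max\{c,\lambda-C\varepsilon\}\,I.$$
*Each of the positive constants $C_k,c,C$ depends only on $n$, λ and finitely many derivatives of $u^0,u^1$. The expansion (3) holds.*

*(b) For every $n\ge3$ and $0<\lambda<1$ there are data with $I+D^2u^i\ge\lambda I$ for which the inequality $I+D_x^2u^\varepsilon\ge\lambda I$ fails for all small ε.*

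The proofs use the Monge–Ampère foliation of Semmes and Donaldson [S, D]. Along its leaves, the linearization of (2) at φ is the Laplacian on a strip of width one. Its Green function decays like $e^{-\pi|s|}$, while $r$ derivatives of the flow grow like $e^{r\Lambda|s|}$. This competition produces β.

## 2. The equation along the leaves

Let $g_t=\omega_t(\cdot,J\cdot)$, and let $\Psi_t$ be the flow of $V_t=-\frac12\nabla^{g_t}\dot\varphi_t$. The identity $\mathcal L_{\nabla u}\omega_t=2i\partial\bar\partial u$ and the geodesic equation give
$$\Psi_t^*\omega_t=\omega_0,\qquad\dot\varphi_t\circ\Psi_t=\dot\varphi_0.$$
Hence $(\Psi_t)_*\xi=JV_t$. For $z=t+is$ in the strip $S=[0,1]+i\mathbb R$, put $\Psi_z=\Psi_t\circ\Phi_s$. Then $\partial_s\Psi_z=J\partial_t\Psi_z$, so $z\mapsto\Psi_z(x)$ is holomorphic for each $x$.

From now on we pull functions on $M$ back by the diffeomorphism $(x,t)\mapsto(\Psi_t(x),t)$. This changes each $C^r$ norm by a bounded factor. Put
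$$P=\partial_t^2+\xi^2,\qquad f(x,t)=\Big(F\frac{\omega^n}{\omega_t^n}\Big)(\Psi_t(x),t)>0.$$

On $X\times S$, the field $L=\partial_z+V_t^{1,0}$ spans the kernel of $\omega+i\partial\bar\partial\varphi$, and $[L,\bar L]=0$. On functions independent of $s$, $2L$ acts as $\partial_t-i\xi$ in the new coordinates.

Let $E_1,\dots,E_n$ be a local $\omega_t$-unitary frame of $T^{1,0}X$. We use finitely many such frames and a partition of unity without further mention. Put
$$b_k(w)=\partial\bar\partial w(2L,\bar E_k),\qquad A_{jk}(w)=\partial\bar\partial w(E_j,\bar E_k).$$
For $(1,0)$ fields one has $\partial\bar\partial w(Z,\bar Z')=Z\bar Z'w-[Z,\bar Z']^{0,1}w$. Therefore $\partial\bar\partial w(2L,2\bar L)=Pw$ and
$$b_k=(\partial_t-i\xi)\bar E_k+Y_k,\qquad A_{jk}=E_j\bar E_k+Y_{jk},\tag{4}$$
where $Y_k,Y_{jk}$ are smooth $t$-dependent complex vector fields tangent to $X$.

Set $h=\sqrt\varepsilon$ and $\psi=\varphi+h^2v$. Compute the Monge–Ampère determinant in the frame $(2L/h,E_1,\dots,E_n)$. Then (2) becomes
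$$\mathcal N_h(v):=\det\begin{pmatrix}Pv&h\,b(v)\\ h\,b(v)^*&I+h^2A(v)\end{pmatrix}=f,\qquad v|_{\partial M}=0,\tag{5}$$
with the matrix positive definite. Expanding the determinant gives
$$\mathcal N_h(v)=Pv+\sum_{j=1}^nh^{2j}\mathcal Q_j(v).\tag{6}$$
Here $\mathcal Q_j$ is independent of $h$, and is a homogeneous polynomial of degree $j+1$ in the first and second derivatives of $v$.

## 3. The range of Λ: proof of Theorem 1(a)

### The inequality $\Lambda<\pi/2$

The use of a holomorphic matrix with positive imaginary part below is modelled on Lempert and Szőke's study of Grauert tubes [LS].

Fix $0\ne e_1\in T_xX$ and put $m(z)=|d\Psi_z(e_1)|_{g_t}^{-2}$. We first show that $m$ is superharmonic on $S$.

Extend $e_1$ to a symplectic basis $e_1,\dots,e_n,e_1',\dots,e_n'$. The fields $W_j=d\Psi_z(e_j)$ and $W_j'=d\Psi_z(e_j')$ are holomorphic sections of $TX$ along $z\mapsto\Psi_z(x)$. The $W_j$ span a Lagrangian subspace, so they form a complex basis. Hence $W_j'=\sum_iZ_{ij}W_i$ with $Z$ holomorphic.

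Let $\Gamma=(g_t(W_i,W_j))$. The relation $\omega_t(W_k,W_j')=\delta_{kj}$ says that $\Gamma\operatorname{Im}Z=I$. Therefore
$$m=1/\Gamma_{11}=\min\{\eta^T(\operatorname{Im}Z)\eta:\ \eta\in\mathbb R^n,\ \eta_1=1\}.$$
This is a minimum of harmonic functions, so it is superharmonic.

Since $\Psi_t^*g_t$ is a smooth family of metrics on a compact manifold, $|\partial_tm|\le C_0m$ with $C_0$ independent of $x,e_1,z$. Choose $0<\kappa<\pi$ with $\kappa\tan(\kappa/2)\ge C_0$. Put $\chi(t)=\cos\kappa(t-\frac12)$ and $y(s)=\int_0^1m\chi\,dt>0$. Then
$$y''\le-\int_0^1m_{tt}\chi\,dt=\kappa^2y-\big[m_t\chi-m\chi'\big]_0^1\le\kappa^2y .$$
Thus $q=y'/y$ satisfies $q'\le\kappa^2-q^2$ on all of $\mathbb R$. This forces $|q|\le\kappa$, since otherwise $q$ would blow up in finite forward or backward time.

As $y(s)$ is uniformly comparable to $m(is)$, we get $|d\Phi_s(e_1)|^2\le Ce^{\kappa|s|}|e_1|^2$. Hence $\Lambda\le\kappa/2<\pi/2$.

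### Every smaller value occurs

**Proposition 4.** *Let $(X,\omega_0)$ be a closed symplectic surface, $H\in C^\infty(X)$, and $\iota_\xi\omega_0=\frac12dH$. Suppose the flow of ξ has $\Lambda<\pi/2$. Then, for some compatible complex structure, there is a smooth geodesic on $[0,1]$ with $\varphi_0=0$ and $\dot\varphi_0=H$.*

*Proof.* Fix a Riemannian metric $g$ and a number κ with $2\Lambda<\kappa<\pi$. For $\delta\ge0$ and $z\in S$, define a complex-valued quadratic form on $TX$ by
$$Q_z=\int_{\mathbb R}k_\delta(z-i\sigma)\,\Phi_\sigma^*g\,d\sigma,\qquad k_\delta(z)=\frac{e^{\delta z^2}}{\cos\kappa(z-\frac12)}.$$
It is holomorphic in $z$, and $Q_{z+is}=\Phi_s^*Q_z$.

For $\delta=0$ the integral converges because $\kappa>2\Lambda$, and $\operatorname{Re}Q_z>0$ because $\operatorname{Re}k_0>0$ on $S$. The convergence as $\delta\to0$ is uniform on $X\times[0,1]$. So we can fix $\delta>0$ with $\operatorname{Re}Q_z>0$ for $z\in[0,1]$, and hence for all $z\in S$. The Gaussian factor makes $Q$ smooth on $X\times S$.

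The form $Q_z$ has no real null line. Deforming it linearly to its real part shows that it has exactly one null line, a simple one, in each component of $\mathbb P(T_xX\otimes\mathbb C)\setminus\mathbb P(T_xX)$. One of these lines is the $(0,1)$-space of an $\omega_0$-compatible complex structure $J_z$. This structure is smooth in $(x,z)$, and $J_{z+is}=\Phi_s^*J_z$.

Let $e(z)$ span that line holomorphically. Applying $\partial_{\bar z}$ to $J_ze=-ie$ gives $(\partial_sJ)e=i(\partial_tJ)e=J(\partial_tJ)e$. Thus $\mathcal L_\xi J_t=J_t\dot J_t$. Integrability gives $\mathcal L_{J_t\xi}J_t=J_t\mathcal L_\xi J_t$, and so
$$\dot J_t+\mathcal L_{J_t\xi}J_t=0.$$
The flow $\Theta_t$ of $J_t\xi$ therefore satisfies $\Theta_t^*J_t=J_0$.

For the metric $\omega_0(\cdot,J_t\cdot)$ we have $J_t\xi=\frac12\nabla H$. Hence on $(X,J_0)$ the Kähler forms $\omega_t=\Theta_t^*\omega_0$ and the functions $H_t=H\circ\Theta_t$ satisfy
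$$\dot\omega_t=i\partial\bar\partial H_t,\qquad\dot H_t=\tfrac12|\nabla H_t|^2_{\omega_t}.$$
So $\varphi_t=\int_0^tH_\tau\,d\tau$ is the required geodesic. ∎

On $S^2\subset\mathbb R^3$ take $H=c\,x_1x_2$ with $c\ge0$. The exponent Λ is proportional to $c$. It is positive for $c>0$, because $H$ has a nondegenerate saddle. Thus every $\Lambda\in[0,\pi/2)$ occurs on $\mathbb{CP}^1$. Products with constant geodesics give all dimensions. This proves (a).

## 4. Upper bounds: proof of Theorem 1(b)

Increasing γ strengthens the assertion, so assume $2<\gamma<\beta$ and $\gamma\ne r$. Choose $\nu>\Lambda$ with $\beta':=\pi/\nu>\gamma$. Then $\|d\Phi_s\|\le C_\nu e^{\nu|s|}$, and more generally
$$\|u\circ\Phi_s\|_{C^j(X)}\le C_je^{j\nu|s|}\|u\|_{C^j(X)}.\tag{7}$$
To see this, note that for $j\ge2$ the $j$-th derivative of the flow solves the variational equation with a forcing term. That term consists of products of lower derivatives of total order at most $j$, so by induction it is $O(e^{j\nu|s|})$. Variation of constants gives the same bound for the $j$-th derivative, and the chain rule gives (7).

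All constants in this section are independent of $h$, of ρ, and of the summation indices.

### 4.1. Truncated Green operators

For $0<\rho\le1$ and integers $k\ge0$, put
$$|u|_{k,\rho}=\sum_{a+b+j\le k}\rho^j\sup_M|\nabla^j\partial_t^a\xi^bu|,$$
where ∇ is a fixed connection on $X$. These norms increase with ρ. For any smooth $t$-dependent field $Y$ tangent to $X$,
$$|uu'|_{k,\rho}\le C|u|_{k,\rho}|u'|_{k,\rho},\qquad|\partial_tu|_{k,\rho}+|\xi u|_{k,\rho}+\rho|Yu|_{k,\rho}\le C|u|_{k+1,\rho}.\tag{8}$$
The last bound holds because commutators of $Y$ with $\partial_t$ and ξ are again tangent to $X$.

The Dirichlet Green function of $\partial_t^2+\partial_s^2$ on $S$ is
$$G(t,t',s)=-\sum_{m\ge1}\frac{\sin m\pi t\,\sin m\pi t'}{m\pi}e^{-m\pi|s|}=\frac1{4\pi}\log\frac{\cosh\pi s-\cos\pi(t-t')}{\cosh\pi s-\cos\pi(t+t')}.$$
Take a smooth χ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For integers $l\ge0$, put $\chi_l(s)=\chi(\nu|s|-l)$ and
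$$K_lg(x,t)=\int_{\mathbb R}\int_0^1\chi_l(s)\,G(t,t',s)\,g(\Phi_sx,t')\,dt'\,ds.$$
Set $K_{-1}=0$. The function $K_lg$ vanishes on $\partial M$, and
$$PK_lg=g+R_lg,$$
where $R_l$ is the analogous operator with kernel $\chi_l''G+2\chi_l'\partial_sG$.

**Lemma 5.** *For $l\ge0$,*
$$|(K_l-K_{l-1})g|_{k,\rho e^{-l}}+|R_lg|_{k,\rho e^{-l}}\le C_ke^{-\beta'l}|g|_{k,\rho}.$$

*Proof.* All these operators commute with ξ. Except for $K_0$, their kernels are supported where $\max(1,l)\le\nu|s|\le l+2$. There the kernels are smooth, with all derivatives $O(e^{-\pi|s|})=O(e^{-\beta'l})$. Derivatives in $t$ fall on the kernel. By (7), $j$ derivatives in $x$ cost a factor $Ce^{jl}$, which is cancelled by the change of weight from ρ to $\rho e^{-l}$.

For $K_0$, both $G$ and $\partial_tG$ are integrable in $(t',s)$, uniformly in $t$. This bounds the terms with at most one $t$-derivative. The other terms follow by induction on the number of $t$-derivatives, using $\partial_t^2K_0g=g+R_0g-K_0\xi^2g$. ∎

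### 4.2. An approximate solution

Let $N=\lfloor\log(1/h)\rfloor$. We consider families of smooth functions depending on $h\in(0,1]$.

- Write $u\in\mathcal R$ if $|u|_{k,h}\le C_kh^\gamma$ for all $k$.
- For an integer $m\ge0$, write $u\in\mathcal A_m$ if $u=\sum_{j=0}^Nu_j$ with
$$|u_j|_{k,e^{-j}}\le C_k(he^j)^me^{-\gamma j}\qquad\text{for all }k.$$

A fixed smooth function lies in $\mathcal A_0$, and $\mathcal A_{m+1}\subset\mathcal A_m$.

**Lemma 6.**

1. *$\mathcal R\subset\mathcal A_m$ for all $m$, and $\mathcal A_m\subset\mathcal R$ for $m>\gamma$. If $u\in\mathcal A_1$, then $|u|_{k,h}\le C_kh$.*
2. *$\mathcal A_m\cdot\mathcal A_{m'}\subset\mathcal A_{m+m'}$.*
3. *$P$ preserves $\mathcal A_m$, while $hb_k$ and $h^2A_{jk}$ map $\mathcal A_m$ into $\mathcal A_{m+1}$.*
4. *For $g\in\mathcal A_m$ there is $v\in\mathcal A_m$ with $v|_{\partial M}=0$ and $Pv-g\in\mathcal R$.*

*Proof.* (1) For the first inclusion take $u_N=u$. The other two statements follow by summing geometric series, using $\gamma>1$ for the last.

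(2) Assign $u_iu_j'$ to the index $\max(i,j)$. If $i\le j$, then (8) gives
$$|u_iu'_j|_{k,e^{-j}}\le Ce^{-\gamma i}(he^j)^{m+m'}e^{-\gamma j},$$
which is summable in $i$. The case $i>j$ is symmetric.

(3) By (8), $\partial_t$ and ξ preserve $\mathcal A_m$. Both $hY$ and multiplication by $h$ map $\mathcal A_m$ into $\mathcal A_{m+1}$. Now use (4).

(4) Take $v=\sum_jK_{N-j}g_j$. Then $v=\sum_{i=0}^Nv_i$, where $v_i=\sum_{j+l=i}(K_l-K_{l-1})g_j$. By Lemma 5 and $\beta'>\gamma$,
$$|v_i|_{k,e^{-i}}\le C\sum_{l=0}^ie^{-\beta'l}(he^{i-l})^me^{-\gamma(i-l)}\le C(he^i)^me^{-\gamma i}.$$
Also $Pv-g=\sum_jR_{N-j}g_j$, so
$$|Pv-g|_{k,h}\le C\sum_{j=0}^Ne^{-\beta'(N-j)}e^{-\gamma j}\le Ch^\gamma.\qquad∎$$

Every term of $\mathcal N_h(v)-Pv$ is a product of entries $Pv$, $hb(v)$, $h\overline{b(v)}$, $h^2A(v)$, with at least one factor other than $Pv$. By multilinearity and Lemma 6,
$$\mathcal N_h(v+v')-\mathcal N_h(v)-Pv'\in\mathcal A_{m+1}\qquad(v\in\mathcal A_0,\ v'\in\mathcal A_m).\tag{9}$$

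Start with $v=0$, for which $f-\mathcal N_h(v)\in\mathcal A_0$. If $f-\mathcal N_h(v)\in\mathcal A_m$, apply Lemma 6(4) to this error and add the resulting function to $v$. By (9), the new error lies in $\mathcal A_{m+1}$.

After finitely many steps we have a real $v\in\mathcal A_0$, vanishing on $\partial M$, with $\mathcal N_h(v)-f\in\mathcal R$. Moreover $Pv-f$, $hb(v)$ and $h^2A(v)$ lie in $\mathcal A_1$. So for all $k$,
$$|\mathcal N_h(v)-f|_{k,h}\le C_kh^\gamma,\qquad|Pv-f|_{k,h}+|hb(v)|_{k,h}+|h^2A(v)|_{k,h}\le C_kh.\tag{10}$$
Interpolating between integer orders, we also have
$$\|v\|_{C^r}\le C\sum_{j=0}^Ne^{(r-\gamma)j}\le C(1+h^{\gamma-r}).\tag{11}$$

### 4.3. Correction to the exact solution

**Lemma 7.** *Let $\gamma>0$ be arbitrary. Suppose a family of smooth real functions $v$ vanishes on $\partial M$ and satisfies (10). Then, for every $r\ge0$ and all sufficiently small $h$,*
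$$\|\varphi^\varepsilon-\varphi-h^2v\|_{C^r}\le Ch^{2+\gamma-r}.$$

*Proof.* For $p\in X$ define
$$\iota_p(y,t,s)=(\Phi_s(\exp_p hy),t)\quad\text{on}\quad B_R=\{y\in T_pX:|y|\le R\}\times[0,1]\times[-R,R].$$
Put $[u]_\alpha=\sup_p\|u\circ\iota_p\|_{C^\alpha(B_1)}$.

Using $B_2$ instead of $B_1$ gives a uniformly equivalent norm. Indeed, near $(y_0,s_0)$ one can recenter at $p'=\Phi_{s_0}(\exp_p hy_0)$. The transition map $y\mapsto h^{-1}\exp_{p'}^{-1}\Phi_{s_0}\exp_p(hy)$ has uniformly bounded derivatives. We also have
$$[u]_k\le C|u|_{k,h}\quad(k\in\mathbb N),\qquad\|u\|_{C^r(M)}\le Ch^{-r}[u]_r.$$

Under $\iota_p$, the operator ξ lifts to $\partial_s$. Each $hY$ lifts to $\sum a^i\partial_{y_i}$, with coefficients bounded in every $C^k$. Consider
$$\mathcal Lu=Pu+h^2f\operatorname{tr}A(u).$$
This operator is elliptic on $M$ and has no zeroth-order term. Since $\mathcal L(t(1-t))=-2$, the maximum principle gives $\sup|u|\le\frac18\sup|\mathcal Lu|$ when $u|_{\partial M}=0$.

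The lift of $\mathcal L$ is $\partial_t^2+\partial_s^2+a^{ij}\partial_{y_i}\partial_{y_j}+a^i\partial_{y_i}$. It is uniformly elliptic on $B_2$, with coefficients bounded in every $C^k$ uniformly in $p$ and $h$. Fix a non-integer $\alpha>r$. The local Schauder estimates up to the flat boundary $t\in\{0,1\}$ [GT, Chapter 6] now give
$$[u]_{\alpha+2}\le C[\mathcal Lu]_\alpha\qquad(u|_{\partial M}=0).$$
So the Dirichlet inverse $\mathcal L^{-1}$ is bounded uniformly in $h$.

By (10), the matrix in (5) at $v$ is $\operatorname{diag}(f,I)+O(h)$ in the norm $[\,\cdot\,]_\alpha$. Replacing $v$ by $v+u$ adds a matrix that is linear in $u$ and has norm at most $C[u]_{\alpha+2}$. The derivative of the determinant at $\operatorname{diag}(f,I)$ in that direction is $\mathcal Lu$. Hence
$$\mathcal E(u)=\mathcal N_h(v+u)-\mathcal N_h(v)-\mathcal Lu$$
vanishes at $0$ and has Lipschitz constant at most $C(h+R)$ on the ball $[u]_{\alpha+2}\le R\le1$.

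For small $h$, the map $u\mapsto\mathcal L^{-1}(f-\mathcal N_h(v)-\mathcal E(u))$ is therefore a contraction of a ball of radius $Ch^\gamma$. Its fixed point $u$ gives a solution $v+u$ of (5) with positive definite matrix. By elliptic regularity and uniqueness, $\varphi+h^2(v+u)=\varphi^\varepsilon$. Finally, $\|u\|_{C^r}\le Ch^{-r}[u]_r\le Ch^{\gamma-r}$. ∎

Lemma 7 and (11) prove Theorem 1(b).

**Dependence of the constants.** For fixed $r,\gamma,\nu$, the proof takes finitely many steps and uses finitely many of the norms above. So on a fixed $(X,\omega)$, the constant in (b) depends only on $r,\gamma,\nu$, on $C_\nu$, on positive lower bounds for $F$ and $\omega_t$, and on finitely many derivatives of φ and $F$.

## 5. Lower bounds: proof of Theorem 1(c)

Assume $\Lambda>0$. The obstruction to higher regularity is an eigendistribution of ξ.

**Proposition 8.** *There is a nonzero real distribution $U$ on $X$ such that, for all smooth $u$ and all $\theta>\beta$,*
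$$U(\xi^2u)=\pi^2U(u),\qquad|U(u)|\le C_\theta\|u\|_{C^\theta}.$$

We use three standard results for the diffeomorphism $T=\Phi_1$.

- **Maximizing measure** [Sc]. The uniform growth rate Λ is the supremum of the top Lyapunov exponents of the ergodic $T$-invariant probability measures. By upper semicontinuity it is attained by some ergodic μ. Since $T$ is symplectic, $-\Lambda$ is also an exponent of μ.
- **Stable manifolds** [R]. For μ-a.e. $x$, the set
$$W(x)=\{y:\limsup_{m\to\infty}m^{-1}\log d(T^mx,T^my)\le-\Lambda\}$$
is an immersed manifold whose dimension is the multiplicity of $-\Lambda$. In particular it is infinite.
- **Oseledets' theorem** [O]. A continuous invertible linear cocycle $T_*$ over $T$ has, μ-a.e., an invariant splitting with exponents $\chi_a$. Let $\Pi_i^a$ be the associated projections at $T^ix$. For μ-a.e. $x$ and every $\delta>0$,
$$\|T_*^{m-i}\Pi_i^a\|\le C_\delta e^{\chi_a(m-i)+\delta(m+i)}\qquad(m,i\ge0).\tag{12}$$

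*Proof of Proposition 8.* Fix an integer $k>\beta$. Let $\mathcal J_x$ be the finite-dimensional space of distributions of order at most $k-1$ supported at $x$, normed as a subspace of $C^k(X)^*$. Push-forward by $T$ is a continuous invertible cocycle on the bundle $\mathcal J$. Fix $x$ such that $W(x)$ is infinite and (12) holds for this cocycle.

Call a sequence in $C^k(X)^*$ *small* if its $m$-th term is $O(e^{-(k\Lambda-\delta)m})$ for every $\delta>0$.

*Step 1: there is a nonzero finitely supported signed measure $D$ such that $T_*^mD$ is small.*

Let $D$ be any finitely supported signed measure on $W(x)$. Define $d_m\in\mathcal J_{T^mx}$ by letting $d_m(u)$ be the value of $T_*^mD$ on the Taylor polynomial of $u$ of degree $k-1$ at $T^mx$. The polynomial is taken in normal coordinates and multiplied by a fixed cutoff equal to 1 near the center.

By Taylor's theorem, $T_*^mD-d_m$ is small. Hence the sequence $\rho_0=d_0$, $\rho_m=d_m-T_*d_{m-1}$ is small. Note that $d_m=\sum_{i\le m}T_*^{m-i}\rho_i$.

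If $\chi_a\le-k\Lambda$, then (12) shows that $\Pi_m^ad_m=\sum_{i\le m}T_*^{m-i}\Pi_i^a\rho_i$ is small.

If $\chi_a>-k\Lambda$, then (12) shows that the series
$$\sigma_a(D)=\sum_{i\ge0}T_*^{-i}\Pi_i^a\rho_i\in\mathcal J_x$$
converges. Its sum is linear in $D$. The space of measures $D$ is infinite-dimensional, so we can choose $D\ne0$ with all these $\sigma_a(D)$ equal to zero. Then
$$\Pi_m^ad_m=-\sum_{i>m}T_*^{m-i}\Pi_i^a\rho_i,$$
which is small by (12). So $d_m$ is small, and hence so is $T_*^mD$.

*Step 2: a Laplace transform.*

For all real $s$ we have $|D(u\circ\Phi_s)|\le C\|u\|_{C^0}$. For $s\ge0$, Step 1 gives $|D(u\circ\Phi_s)|\le C_\delta e^{-(k\Lambda-\delta)s}\|u\|_{C^k}$. Smoothing $u$ at scale $e^{-\Lambda s}$ interpolates between these bounds:
$$|D(u\circ\Phi_s)|\le C_{\theta,\delta}\,e^{-(\theta\Lambda-\delta)s}\|u\|_{C^\theta}\qquad(s\ge0,\ 0<\theta\le k).\tag{13}$$
Therefore
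$$U_\zeta(u)=\int_{\mathbb R}e^{\zeta s}D(u\circ\Phi_s)\,ds$$
is holomorphic in the strip $0<\operatorname{Re}\zeta<k\Lambda$, which contains π. Integration by parts gives $U_\zeta(\xi u)=-\zeta U_\zeta(u)$. If $D(u)\ne0$, then $U_\zeta(u)\not\equiv0$, by injectivity of the Fourier transform.

Let $j\ge0$ be minimal such that $U=\partial_\zeta^jU_\zeta|_{\zeta=\pi}$ is a nonzero distribution. Differentiating the last identity $j$ times gives $U(\xi u)=-\pi U(u)$. Since $U(u)=\int s^je^{\pi s}D(u\circ\Phi_s)\,ds$, the required bound follows from (13) whenever $\theta\Lambda>\pi$. ∎

### The exact rates

For $U$ as in Proposition 8, define
$$\mathcal U(g)=U\Big(\int_0^1g(\cdot,t)\sin\pi t\,dt\Big),\qquad\ell(F)=\mathcal U(f).$$
The map $F\mapsto f$ is a linear automorphism of $C^\infty(M)$, so $\ell\ne0$. If $w|_{\partial M}=0$, two integrations by parts in $t$ give $\mathcal U(Pw)=0$.

Let $w=\varphi^\varepsilon-\varphi$. By (5) and (6),
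$$Pw+\sum_{j=1}^n\mathcal Q_j(w)=\varepsilon f.\tag{14}$$
Since $\beta>2$, part (b) gives $\|w\|_{C^2}\le C\varepsilon$. The product estimate in Hölder spaces then gives
$$\|\mathcal Q_j(w)\|_{C^\theta}\le C\|w\|_{C^2}^j\|w\|_{C^{2+\theta}}\le C\varepsilon\|w\|_{C^{2+\theta}}.$$
Apply $\mathcal U$ to (14) and divide by ε. We obtain
$$|\ell(F)|\le C_q\|w\|_{C^q}\qquad\text{for every }q>2+\beta.\tag{15}$$

Assume $\ell(F)\ne0$. Put
$$a(r)=\min\{1,(2+\beta-r)/2\},\qquad a_\varepsilon(r)=\frac{\log\|w\|_{C^r}}{\log\varepsilon}.$$
Part (b) says that $\liminf_{\varepsilon\to0} a_\varepsilon(r)\ge a(r)$ for all $r$. It remains to bound the upper limit.

By (14), $Pw=\varepsilon f+O(\varepsilon^2)$. Integrate this against $\sin(\pi t)\,\omega_0^n\,dt$. Since ξ preserves $\omega_0^n$, we get $\|w\|_{C^0}\ge c\varepsilon$ for small ε. This settles $r\le\beta$.

For $r>\beta$, choose $r'=\beta$ if $r>2+\beta$, and $r'=3+\beta$ otherwise. Every $q$ slightly larger than $2+\beta$ has the form $\tau r+(1-\tau)r'$, with $\tau\in(0,1)$ bounded away from 0. By (15) and interpolation,
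$$0<c_q\le\|w\|_{C^r}^\tau\|w\|_{C^{r'}}^{1-\tau}.$$
Since $a$ is affine on $[\beta,\infty)$, it follows that
$$\limsup_{\varepsilon\to0} a_\varepsilon(r)\le-\frac{1-\tau}\tau a(r')=a(r)-\frac{a(q)}\tau.$$
As $q\downarrow2+\beta$ we have $a(q)\to0$. This proves the limit formula in (c).

### Time-independent $F$ when $n=1$

Here the exponents of μ are $\pm\Lambda$. If ξ were nonzero μ-a.e., then $dT^m(\xi)=\xi\circ T^m$ and Poincaré recurrence would give a zero exponent. So μ is the Dirac mass at a zero $p$ of ξ, with eigenvalues $\pm\Lambda$. Since $JV_t=(\Psi_t)_*\xi$, we have $\Psi_z(p)=p$ for all $z$.

Linearize the flow on the unstable curve of $p$. This gives a smooth $c:\mathbb R\to X$ with $c(0)=p$, $c'(0)\ne0$ and $\Phi_s(c(\sigma))=c(e^{\Lambda s}\sigma)$. Let $\tau_u$ be the Taylor polynomial of $u\circ c$ at 0 of degree $\lfloor\beta\rfloor$, and put
$$U(u)=\begin{cases}\displaystyle\int_0^\infty\big(u(c(\sigma))-\tau_u(\sigma)\big)\sigma^{-1-\beta}\,d\sigma,&\beta\notin\mathbb N,\\[2mm](u\circ c)^{(\beta)}(0),&\beta\in\mathbb N.\end{cases}$$
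Then $U$ is bounded on $C^\theta$ for $\theta>\beta$, and $U(u\circ\Phi_s)=e^{\pi s}U(u)$. So the preceding argument applies with this $U$. It remains to find $F\in C^\infty(X)$, of any sign, with $\ell(F)\ne0$.

Suppose $\beta\notin\mathbb N$. Take $F\ge0$ vanishing near $p$ and positive at $\Psi_{1/2}(c(1))$. All the Taylor polynomials vanish, so $\ell(F)>0$.

Suppose $\beta\in\mathbb N$. The holomorphic map $z\mapsto d\Psi_z(c'(0))\in T_pX$ equals $e^{\Lambda s}c'(0)$ at $z=is$. Hence it is $e^{-i\Lambda z}c'(0)$. Choose a holomorphic coordinate ζ centered at $p$ with $d\zeta(c'(0))=1$, and take $F=-\operatorname{Im}\zeta^\beta$ near $p$. Then $F(\Psi_t(c(\sigma)))=\sigma^\beta\sin\pi t+O(\sigma^{\beta+1})$, so
$$\ell(F)=\beta!\int_0^1\sin^2(\pi t)\,\frac{\omega}{\omega_t}(p)\,dt>0.$$
This completes the proof of Theorem 1. ∎

On a Riemann surface, a positive time-independent $F$ satisfies $F\omega=c\,\omega'$ for a constant $c$ and a Kähler form $\omega'\in[\omega]$. Taking $\omega'$ as reference form and rescaling ε turns (2) into the equation with $F\equiv1$. Pulling back to products shows that, for every $n$ and every $\beta\in(2,\infty)$, the rates in (c) occur with $F\equiv1$.

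## 6. Proofs of Theorems 2 and 3

### Proof of Theorem 2

If condition 1 holds, a subsequence of $\varphi^\varepsilon$ converges to a smooth geodesic, and Theorem 1(c) forces $\Lambda=0$. Conversely, condition 2 implies condition 1 by Theorem 1(b).

Now let $\Lambda=0$. Then $\beta'$ can be taken arbitrarily large, and Lemma 5 gives
$$\|(K_l-K_{l-1})g\|_{C^k}+\|R_lg\|_{C^k}\le Ce^{(k-\beta')l}\|g\|_{C^k}.$$
So the untruncated Green operator $K=\lim K_l$ preserves $C^\infty(M)$. It satisfies $PKg=g$ and $Kg|_{\partial M}=0$.

Substitute $v=\sum_{j\ge1}\varepsilon^{j-1}w_j$ into (5) and (6). We get $Pw_1=f$, and each later $Pw_j$ is a differential polynomial in $w_1,\dots,w_{j-1}$. Solve these equations successively with $K$.

The sum of the first $p$ terms satisfies (10) with $\gamma=2p$. By Lemma 7,
$$\Big\|\varphi^\varepsilon-\varphi-\sum_{j\le p}\varepsilon^jw_j\Big\|_{C^r}\le C\varepsilon^{p+1-r/2}.$$
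Taking $p>m+r$ gives (3).

For invariant endpoints on a toric manifold, the geodesic is smooth by [Gd]. The invariant function $\dot\varphi_0$ is a smooth function of the moment map of $\omega_0$. Hence $\Phi_s(x)=\exp(s\,\eta(x))\cdot x$ for a smooth invariant map η into the Lie algebra of the torus. Thus $\|d\Phi_s\|\le C(1+|s|)$, and $\Lambda=0$. ∎

### Proof of Theorem 3(a)

Take $X=\mathbb C^n/(\mathbb Z^n+i\mathbb Z^n)$, with coordinates $\zeta=x+iy$ and $\omega=\frac i4\sum d\zeta_j\wedge d\bar\zeta_j$. Take $F=1$. For functions independent of $y$, problem (2) is exactly (1).

Let $\phi^i$ be the Legendre transform of $u^i+\frac12|x|^2$, so that $C^{-1}I\le D^2\phi^i\le\lambda^{-1}I$. By [Gd] or [GP1, Theorem 1(b)], the geodesic $u$ is given as follows: $u(\cdot,t)+\frac12|x|^2$ is the Legendre transform of $(1-t)\phi^0+t\phi^1$. So $u$ is smooth and $I+D_x^2u\ge\lambda I$. Each derivative of $u$ is controlled by λ and finitely many derivatives of the data.

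The Hamiltonian flow is a shear $\Phi_s(x,y)=(x,y+s\,\eta(x))$. Thus $\|d\Phi_s\|\le C(1+|s|)$, with $C$ controlled in the same way, and $\Lambda=0$.

Theorem 1(b), with the dependence of constants recorded in §4, gives $\|u^\varepsilon-u\|_{C^k}\le C_k\varepsilon$. This proves the upper bounds and the inequality $I+D_x^2u^\varepsilon\ge(\lambda-C\varepsilon)I$. For $\varepsilon\ge\lambda/(2C)$, a positive lower bound follows from (1) and the $C^2$ bound. The expansion follows from Theorem 2. ∎

### Proof of Theorem 3(b)

Put $c=1-\lambda$ and write $x=(x_1,x')$. The function $q(x)=|x'|^2/(1+x_1)$ is convex for $x_1>-1$. We construct a smooth periodic $u^0$ such that $u^0+\frac c2|x|^2$ is convex and equals $q$ near 0.

We use the regularized maximum [De, Lemma I.5.18]. It is smooth, symmetric, convex and nondecreasing. It commutes with adding a common quantity to all its arguments. It ignores any argument that lies below the largest one by more than twice the regularization parameter.

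Fix a small $\eta\in(0,c/2)$. On $|x|\le3\eta^2$, let $q_0$ be the regularized maximum of $q$ and $\eta(|x|-\eta^2)$, with parameter much smaller than $\eta^3$. Outside this ball let $q_0=\eta(|x|-\eta^2)$. Since $0\le q=O(\eta^4)$ on the ball, $q_0$ is smooth and convex, and $q_0=q$ near 0.

Let $u^0$ be the regularized maximum, with a small parameter, of the functions
$$q_0(x-k)-\tfrac c2|x-k|^2,\qquad k\in\mathbb Z^n.$$
Locally only finitely many of them matter, so $u^0$ is smooth and periodic. Each becomes convex after adding $\frac c2|x|^2$, so $I+D^2u^0\ge\lambda I$. Near 0 only the term $k=0$ matters, because $\eta<c/2$. Hence, along the $x_1$-axis near 0,
$$I+D^2u^0=\operatorname{diag}\Big(\lambda,\ \lambda+\frac2{1+x_1},\ \dots,\ \lambda+\frac2{1+x_1}\Big).$$
For $f=1/\det(I+D^2u^0)$, direct differentiation gives
$$f_{11}(0)=\frac{4(n-1)(n-2-\lambda)}{\lambda(\lambda+2)^{n+1}},$$
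which is positive for $n\ge3$.

Take $u^1=u^0$. The geodesic is constant, so $P=\partial_t^2$ and $w_1=-\frac12t(1-t)f$. By (3),
$$1+u^\varepsilon_{11}(0,\tfrac12)=\lambda-\frac\varepsilon8f_{11}(0)+O(\varepsilon^2)<\lambda$$
for all small ε. ∎
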